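\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\unif}{{\rm unif}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\exc}{e^{\rm xc}}
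\newcommand{\vxc}{v^{\rm xc}}
\newcommand{\eF}{\varepsilon_F}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }
\DeclareMathOperator{\Tr}{Tr}

\title[Uniqueness and symmetry breaking for encapsulated materials]{Uniqueness and symmetry breaking in Kohn--Sham models for encapsulated quasi-periodic materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two-dimensional materials placed between two metallic gates, in the framework of Canc\`es, Gontier and Perrin-Roussel. For quasi-periodic materials with smeared or point nuclei, we prove that the reduced Hartree--Fock ground state is unique and is a spectral projector. The self-consistent equation in fact determines the density for every arrangement of nuclei with uniformly locally bounded charge, without any gap or smallness assumption. For the Kohn--Sham LDA model, we show that a quasi-periodic ground state need not exist, whatever the value of the Dirac exchange constant, and that a ground state always exists once symmetry breaking is allowed.
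\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stacking atomically thin crystals with a relative twist produces moir\'e materials, whose electronic properties can differ greatly from those of the individual layers \cite{BM11,Cao18}. In experiments, the stack lies between two gates, which control the number of electrons and screen their interaction. For a generic twist angle the system is only quasi-periodic. Bloch theory is then unavailable, and even the well-posedness of the models of Density Functional Theory is a delicate matter.

\medskip

The simplest of these models with orbitals is the reduced Hartree--Fock (rHF) model, which has no exchange-correlation term and is convex. For perfect crystals, its ground state is unique and is a spectral projector \cite{CLL01,CDL08}. A framework for stationary systems was built in \cite{CLL13}. Without any translation invariance, uniqueness and locality are known for orbital-free models \cite{CLL98,NO17}. For the continuous rHF equation, the results of this type that we know are perturbative. Lahbabi \cite{Lah14} treats small perturbations of an insulator with Yukawa interaction, and Chenn and Zhang \cite{CZ21} treat small stationary perturbations of jellium at positive temperature.

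\medskip

Canc\`es, Gontier and Perrin-Roussel \cite{CGP26} recently adapted the stationary framework to encapsulated 2D materials. Their main theorem concerns the quasi-periodic rHF model, with a nuclear density that is uniformly locally in $L^p$ for some $p>3/2$. It states that a ground state exists, that its density is unique and bounded, and that
\[
\gamma=\1(H<\eF)+\delta,\qquad 0\le\delta\le\1(H=\eF).
\]
Point nuclei are excluded, $\delta$ is not determined, and the density is only known to be a measurable function of the relative position of the layers. The same authors prove existence for the local density approximation (LDA) in the periodic case, and point out that their argument does not carry over to quasi-periodic materials. In this article, we settle these four points.

\medskip

Section~\ref{sec:setting} describes the model. In Section~\ref{sec:linear}, we prove that the integrated density of states of a stationary Schr\"odinger operator in a slab is continuous, even with Coulomb singularities (Theorem~\ref{th:dos}). As is well known, such a statement rules out $\delta$. In $\R^d$ with $d\le3$, continuity is due to Bourgain and Klein \cite{BK13} for bounded potentials, and to Klein and Tsang \cite{KT16} for a class of singular ones. These results count states per unit volume, whereas we must count them per unit area. Our proof combines the complex quasi-momenta of Thomas \cite{Tho73} with a dimension count for the trace per unit area.

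\medskip

Section~\ref{sec:rHF} is devoted to the rHF model. We first solve the self-consistent equation for an arbitrary configuration of smeared or point nuclei, and show that the density is unique and depends locally on the nuclei (Theorem~\ref{th:local}). The argument uses the classical logarithmic cut-off, which is available because the material is two-dimensional. We deduce that the quasi-periodic ground state is unique, that $\delta=0$, and that the density of a bilayer is a continuous function on configuration space (Theorem~\ref{th:rHF}).

\medskip

Finally, Section~\ref{sec:LDA} deals with the quasi-periodic LDA model. A ground state always exists on a suitable extension of the configuration space (Theorem~\ref{th:LDA}). The extension cannot be dispensed with: the quasi-periodic analogue of the periodic existence theorem of \cite{CGP26} is false (Theorem~\ref{th:counter}). Symmetry breaking was proved earlier for periodic supercell models with a large exchange constant \cite{Ric18,GLN21}. Our example concerns the infinite system, and allows any positive constant, including the physical one. It is a designed material, and we do not decide whether symmetry breaking occurs in twisted bilayer graphene. Standalone materials are not treated here.

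\section{Description of the systems and of their electronic states}\label{sec:setting}

\subsection{Encapsulated electrostatics}

The electrons move in the slab $S_L:=\R^2\times I_L$, where $I_L:=(-L/2,L/2)$. We write $r=(x,z)$ for its points, and set $Q:=(0,1)^2\times I_L$ and $\Lambda_R:=\{|x|<R\}\times I_L$. Local function spaces refer to the cylinders $\Lambda_R$. For a function or a signed measure $f$, we set
\[
\|f\|_{L^p_\unif}:=\sup_{r\in\R^3}\|f\|_{L^p(S_L\cap B(r,1))},\qquad \|f\|_\unif:=\sup_{r\in\R^3}|f|(S_L\cap B(r,1)).
\]

The permittivity is a bounded measurable function $\epsilon(z)\ge1$. The Dirichlet Green's function $\cG$ of $-\frac1{4\pi}{\rm div}(\epsilon\nabla\cdot)$ in $S_L$ is symmetric, and for some $\kappa>0$,
\begin{equation}\label{eq:green}
0\le\cG(r,r')\le C\,\frac{e^{-\kappa|r-r'|}}{|r-r'|}.
\end{equation}
See \cite{LSW63} for short distances and \cite[Section 3.3]{CGP26} for large ones. Hence the potential $V_f:=\int\cG(\cdot,r')\,df(r')$ satisfies
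\begin{equation}\label{eq:Vbounds}
\|V_f\|_{L^{5/2}_\unif}\le C\|f\|_\unif,\qquad \|V_f\|_{L^\infty}\le C\|f\|_{L^{5/3}_\unif}.
\end{equation}
In addition,
\begin{equation}\label{eq:Vcont}
f_n\to f\ \text{vaguely and}\ \sup_n\|f_n\|_\unif<\infty\quad\Longrightarrow\quad V_{f_n}\to V_f\ \text{in }L^2_\loc.
\end{equation}
Indeed, for $g$ in the unit ball of $L^2(\Lambda_R)$, the functions $V_g$ vanish on $\partial S_L$, decay exponentially, and are equicontinuous on $\overline{S_L}$ by the De Giorgi--Nash theorem \cite[Chapter 8]{GT01}. So $\int V_g\,d(f_n-f)\to0$ uniformly in $g$.

The nuclei are described by a measure $m$ with $\|m\|_\unif<\infty$. With a gate voltage $v_0$, the external potential is
\[
U:=v_0g_0-V_m,\qquad\text{where}\quad(\epsilon g_0')'=0,\quad g_0(\pm L/2)=\pm1/2 .
\]

\subsection{One-body density matrices}

Let $\cX$ be the set of operators $0\le\gamma\le1$ on $L^2(S_L)$. It is compact and metrizable for the weak operator topology. Given an orthonormal basis $(e_k)$, we put $u_k:=\gamma^{1/2}e_k$ and
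\[
\rho_\gamma:=\sum_k|u_k|^2,\qquad t_\gamma:=\sum_k|\nabla u_k|^2 .
\]
We say that $\gamma$ has {\bf locally finite energy} if the $u_k$ are in $H^1_\loc$, vanish on $\partial S_L$, and $t_\gamma\in L^1_\loc$. Both densities are independent of the basis and linear in $\gamma$. For a smooth real function $\eta$, we have the localization formula
\begin{equation}\label{eq:IMS}
t_{\eta\gamma\eta}=\eta^2t_\gamma-(\eta\Delta\eta)\rho_\gamma+{\rm div}(\rho_\gamma\,\eta\nabla\eta).
\end{equation}
The Lieb--Thirring inequality $\int\rho_\gamma^{5/3}\le C\int t_\gamma$ \cite{LT75}, applied to $\eta\gamma\eta$ and combined with Poincar\'e's inequality in $z$, gives
\begin{equation}\label{eq:LT}
\int_{\Lambda_1}\rho_\gamma^{5/3}\le C\int_{\Lambda_2}t_\gamma .
\end{equation}

\subsection{Stationary states and energy per unit area}

For two lattices $\LL_1,\LL_2$ of $\R^2$, the configuration space is $\Omega:=(\R^2/\LL_1)\times(\R^2/\LL_2)$. It carries the normalized Lebesgue measure and the action $\alpha_y(\omega_1,\omega_2):=(\omega_1-y,\omega_2-y)$. The lattices are incommensurate if $\LL_1^*\cap\LL_2^*=\{0\}$.

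An {\bf extension} of $\Omega$ is a standard probability space $(\Xi,\PP)$ with a measure preserving action of $\R^2$, still denoted by $\alpha$, and an equivariant measure preserving map $\Xi\ni\xi\mapsto\omega(\xi)\in\Omega$. We do not require ergodicity. The space $\Omega$ is an extension of itself. The additional variables in a general extension describe broken symmetries.

Let $T_yu(x,z):=u(x+y,z)$. Measurable families of functions (or measures) $f_\xi$ and of operators $A_\xi$ are {\bf stationary} if $f_{\alpha_y\xi}=T_yf_\xi$ and $A_{\alpha_y\xi}=T_yA_\xi T_y^*$. The mean and the trace per unit area are
\[
\av f:=\E\int_Qf_\xi,\qquad\tau(A):=\E\Tr(\1_QA_\xi\1_Q).
\]
Longitudinal derivatives of stationary functions have mean zero. For a stationary kernel $B$, we have $\E\int_{Q\times S_L}|B|^2=\E\int_{S_L\times Q}|B|^2$. Thus $\tau(B^*B)=\tau(BB^*)$, and $\tau$ is a faithful trace on the von Neumann algebra of bounded stationary operators. We denote by $\cK(\Xi)$ the set of stationary density matrices of locally finite energy with $\av{t_\gamma}<\infty$.

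A {\bf quasi-periodic material} is a stationary family of measures $(m_\omega)_{\omega\in\Omega}$ with
\[
\sup_\omega\|m_\omega\|_\unif<\infty .
\]
The basic example is a bilayer, built from two $\LL_j$-periodic measures $m_j$:
\begin{equation}\label{eq:bilayer}
m_\omega(x,z)=m_1(x-\omega_1,z)+m_2(x-\omega_2,z).
\end{equation}
Let $\exc:\R_+\to\R$ be continuous, with
\begin{equation}\label{eq:xc}
|\exc(s)|\le C(s+s^\beta)\qquad\text{for some }1\le\beta<\tfrac53 .
\end{equation}
With $\cD(f,g):=\av{fV_g}$, the energy per unit area of $\gamma\in\cK(\Xi)$ is
\[
\boxed{\cE(\gamma):=\av{\tfrac12t_\gamma+U\rho_\gamma+\exc(\rho_\gamma)}+\tfrac12\cD(\rho_\gamma,\rho_\gamma).}
\]
The rHF model corresponds to $\exc=0$. The set $\cK(\Omega)$ is the minimization set of \cite{CGP26}, and our assumptions on $m$ and $\exc$ contain those made there. We have only dropped the constant $\frac12\cD(m,m)$, which is infinite for point nuclei.

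By \eqref{eq:Vbounds}, \eqref{eq:LT} and the inequalities of Young and H\"older,
\begin{equation}\label{eq:coercive}
\cE(\gamma)\ge\tfrac14\av{t_\gamma}-C,\qquad \tau(\gamma)^{5/3}\le C\langle\rho_\gamma^{5/3}\rangle\le C'\av{t_\gamma}.
\end{equation}
For bounded stationary $f,g$, we have $4\pi\cD(f,g)=\av{\epsilon\nabla V_f\cdot\nabla V_g}$. By monotone convergence,
\begin{equation}\label{eq:CS}
2\cD(f,g)\le\cD(f,f)+\cD(g,g)\qquad\text{for all stationary }f,g\ge0 .
\end{equation}
Finally, let $(h_n)_{n\ge1}$ be the normalized Dirichlet eigenfunctions of $I_L$. For $\lambda\ge0$, the state $\gamma^{\rm free}_\lambda:=\1(-\Delta_x<4\pi\lambda)\otimes|h_1\rangle\langle h_1|$ has bounded density, finite energy, and trace per unit area $\lambda$.

\section{Schr\"odinger operators in the encapsulated setting}\label{sec:linear}

\subsection{Aufbau states}

A real potential $W\in L^2_\unif$ is infinitesimally bounded with respect to the Laplacian. So $H_W:=-\frac12\Delta+W$ is self-adjoint on $H^2\cap H^1_0(S_L)$ and bounded from below, and its graph norm is equivalent to the $H^2$ norm. The constants depend only on a bound on $\|W\|_{L^2_\unif}$. We absorb the Fermi level in $W$, and call $\gamma$ an {\bf Aufbau state} for $W$ if
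\[
\1(H_W<0)\le\gamma\le\1(H_W\le0).
\]

\begin{lemma}\label{lem:aufbau}
Let $\gamma$ be an Aufbau state for $W\in L^2_\unif$. Then $\gamma$ has locally finite energy, and $\|t_\gamma\|_\unif$ is bounded in terms of $\|W\|_{L^2_\unif}$. The density $\rho_\gamma$ is continuous on $\overline{S_L}$ and vanishes on $\partial S_L$. Moreover:
\begin{enumerate}
\item[(i)] If $W\ge-w-b$ with $w\ge0$ and $b\in\R$, then $\rho_\gamma\le Ce^b$. The constant $C$ depends only on a bound on $\|w\|_{L^2_\unif}$, and not on $L$.
\item[(ii)] We have $\Delta\rho_\gamma\ge4W\rho_\gamma$ in the sense of distributions.
\item[(iii)] If $\gamma'$ is an Aufbau state for $W'$, then for all compactly supported real Lipschitz functions $\chi(x)$,
\[
\int\chi^2(W-W')(\rho_\gamma-\rho_{\gamma'})\le\frac12\int|\nabla\chi|^2(\rho_\gamma+\rho_{\gamma'}).
\]
\item[(iv)] Let $W_n$ be bounded in $L^2_\unif$ and converge to $W$ in $L^2_\loc$, and let $\gamma_n$ be Aufbau states for $W_n$. Then a subsequence of $\rho_{\gamma_n}$ converges locally uniformly to the density of an Aufbau state for $W$.
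\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_W=H_+-H_-$ for the decomposition into positive and negative parts. Since $H\gamma^{1/2}=-H_-$ is bounded, $\gamma^{1/2}$ maps $L^2$ continuously into $H^2\cap H^1_0\subset C^{0,1/2}(\overline{S_L})$. So the kernel of $\gamma$ is bounded, H\"older continuous and zero on the boundary, with bounds depending only on $\|W\|_{L^2_\unif}$.

As $\gamma\le e^{-H}$, we have $\rho_\gamma\le\|e^{-H/2}\|^2_{L^2\to L^\infty}$. Extend $w$ by zero and let $\widetilde H:=-\frac12\Delta-w$ on $\R^3$. The Feynman--Kac formula gives $|e^{-H/2}f|\le e^{b/2}e^{-\widetilde H/2}|f|$, and $e^{-\widetilde H/2}$ maps $L^2(\R^3)$ to $H^2(\R^3)\subset L^\infty$. This proves (i).

For real $\theta\in C^\infty_c(\R^3)$, an integration by parts gives
\[
\int\theta\left(\tfrac12|\nabla u_k|^2+W|u_k|^2\right)-\frac14\int|u_k|^2\Delta\theta={\rm Re}\,(\theta u_k,Hu_k)=-{\rm Re}\,(\theta u_k,H_-e_k).
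\]
Since $H_-^2\le C\gamma$, the function $\sum_k|H_-e_k|^2$ is bounded. Taking $\theta=\chi^2$, using the form boundedness of $W$ and summing over $k$, we get the bound on $t_\gamma$. For general $\theta$, summing over $k$ and using $H_-\gamma^{1/2}=H_-$ yields
\begin{equation}\label{eq:virial}
\int\theta\left(\tfrac12t_\gamma+W\rho_\gamma\right)-\frac14\int\rho_\gamma\Delta\theta=-\int\theta\rho_{H_-}.
\end{equation}
This implies (ii). For smooth $\chi$, \eqref{eq:virial} and \eqref{eq:IMS} show that
\[
\Tr(H\chi\gamma\chi)=-\Tr(\chi H_-\chi)+\frac12\int|\nabla\chi|^2\rho_\gamma .
\]
On the other hand, $0\le\gamma'\le1$ implies $\Tr(H\chi\gamma'\chi)\ge-\Tr(\chi H_-\chi)$. Hence
\[
\Tr\big(H_W\chi(\gamma-\gamma')\chi\big)\le\frac12\int|\nabla\chi|^2\rho_\gamma .
\]
We exchange the roles of the two states and add the two inequalities. The kinetic terms cancel, and (iii) follows, first for smooth $\chi$ and then by approximation.

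In (iv), Ascoli's theorem provides a subsequence such that $\gamma_n\to\gamma_\infty$ in $\cX$, with locally uniform convergence of the kernels. The elements of $H^2\cap H^1_0$ with bounded support form a common core, so $H_{W_n}\to H$ in the strong resolvent sense. If $f$ is bounded, continuous and zero on $\R_-$, then $\gamma_nf(H_{W_n})=0$, hence $\gamma_\infty f(H)=0$. Likewise, $(1-\gamma_\infty)f(H)=0$ if $f$ is zero on $\R_+$. So $\gamma_\infty$ is an Aufbau state for $W$.
\end{proof}

The next lemma is a variant of the linear variational principle used in \cite{CLL13,CGP26}.

\begin{lemma}\label{lem:bathtub}
Let $W_\xi$ be stationary and bounded in $L^2_\unif$. The minimizers of $\av{\frac12t_\gamma+W\rho_\gamma}$ on $\cK(\Xi)$ are exactly the stationary $\gamma$ such that $\gamma_\xi$ is almost surely an Aufbau state for $W_\xi$.
\end{lemma}

\begin{proof}
These states, for instance $\1(H<0)$, are in $\cK(\Xi)$ by Lemma~\ref{lem:aufbau}. Let $\gamma\in\cK(\Xi)$. Applying $\tau(BB^*)=\tau(B^*B)$ to $B=\partial_j\gamma^{1/2}$ and to $B=W_\pm^{1/2}\gamma^{1/2}$, we get
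\[
\av{\tfrac12t_\gamma+W\rho_\gamma}=\E\big\|H_+^{1/2}\gamma^{1/2}\1_Q\big\|_{\rm HS}^2-\tau\big(H_-^{1/2}\gamma H_-^{1/2}\big)\ge-\tau(H_-).
\]
Equality holds if and only if $H_+^{1/2}\gamma^{1/2}=0$ and $(1-\gamma)H_-=0$ almost surely.
\end{proof}

\subsection{Continuity of the integrated density of states}

\begin{theorem}\label{th:dos}
Let $W_\xi$ be a real stationary potential. Assume that there are $M>0$ and positive measures $n_\xi$ with $\|n_\xi\|_\unif\le M$ such that
\begin{equation}\label{eq:coulombic}
|W_\xi(r)|\le M+\int_{|r-r'|<1}\frac{dn_\xi(r')}{|r-r'|}.
\end{equation}
Then, for each $E\in\R$, we have ${\rm Ker}(H_{W_\xi}-E)=\{0\}$ almost surely.
\end{theorem}

By \eqref{eq:green}, the assumption holds for the sum of $U$ and a bounded stationary function.

\begin{proof}
Set $V:=2(W-E)$, and let $P$ be the orthogonal projector on ${\rm Ker}(-\Delta+V)$. We prove that $\tau(P)=0$. Below, $K$ is a large parameter, on which only the constants $C_K$ depend.

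\step{Step 1: Complex quasi-momenta.}
In the basis $e^{i(k_1x_1+k_2x_2)}h_n(z)$, the differential operators $p_\pm:=e^{\pm Kx_1}(-\Delta)e^{\mp Kx_1}$ act as multiplication by $(k_1\pm iK)^2+k_\perp^2$, where $k_\perp^2:=k_2^2+\pi^2n^2/L^2$. Their common modulus $p$ satisfies $p^2=(k_1^2+(k_\perp-K)^2)(k_1^2+(k_\perp+K)^2)$. The Cauchy--Schwarz inequality, and a comparison with the imaginary part, give
\begin{equation}\label{eq:symbol}
p\ge k_1^2+|k_\perp^2-K^2|,\qquad p\ge2K|k_1| .
\end{equation}
In particular, $-\partial_1^2\le p$ and $-\Delta\le p+K^2$. We claim that, as quadratic forms,
\begin{equation}\label{eq:form}
|V|\le\tfrac12p+g,\qquad\text{with}\quad g:=C\log^2K\ge1 .
\end{equation}
To see this, we start from
\[
\frac1{|r|}\le\frac{K^{-3}}{|r|^2}+\frac1{\max(|x_1|,K^{-3})}.
\]
On the cube $[-1,1]^3$, we bound the first term by Hardy's inequality. For the second one, we use $\sup|f|^2\le s\|f'\|_2^2+2s^{-1}\|f\|_2^2$ in the variable $x_1\in[-1,1]$, with $0<s\le1$. We translate the cube by $r'$ and integrate against $n_\xi$, the functions of $H^1_0(S_L)$ being extended by zero. This gives
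\[
|V|\le CK^{-3}(1-\Delta)+C\log K\,(-s\,\partial_1^2+s^{-1}).
\]
The choice $s=(4C\log K)^{-1}$ proves \eqref{eq:form} for large $K$.

\step{Step 2: The operators $p_\pm+V$ are coercive up to a small projector.}
Let $\Pi:=\1(p\le6g)$ and $b_n:=K^2-\pi^2n^2/L^2$. By \eqref{eq:symbol}, the condition $p\le6g$ implies $|k_1|\le3g/K$ and $|k_2^2-b_n|\le6g$. The last condition forces $n\le CK$, and confines $k_2$ to a set of measure at most $Cg(1+|b_n|)^{-1/2}$. Since $|b_n|\ge K|K-\pi n/L|$, we obtain
\begin{equation}\label{eq:Pi}
\tau(\Pi)=\frac1{4\pi^2}\sum_n\big|\{(k_1,k_2):p\le6g\}\big|\le\frac{Cg^2}K\sum_{n\le CK}\frac1{\sqrt{1+|b_n|}}\le\frac{C\log^4K}K .
\end{equation}
Let $w\in H^2\cap H^1_0$ and $f:=(p_\pm+V)w$. We take the scalar product of $f$ with $(p_\pm/p)w$. The multiplier $p_\pm/p$ is unitary and commutes with $p$, so \eqref{eq:form} gives $\frac12(w,pw)\le g\|w\|^2+\|f\|\|w\|$. Since $p\ge6g(1-\Pi)$, it follows that
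\begin{equation}\label{eq:thomas}
\|w\|^2\le2\|\Pi w\|^2+\|(p_\pm+V)w\|^2 .
\end{equation}

\step{Step 3: A bounded weight, and a dimension count.}
Let $R>6$. Choose a smooth $2R$-periodic function $\phi(x_1)$ with $|\phi'|\le K$, such that $\phi'=K$ on $[1,R-1]$ and $\phi'=-K$ on $[R+1,2R-1]$. Let $0\le\chi_\pm(x_1)\le1$ be smooth $2R$-periodic cut-offs, supported in these two intervals respectively, and equal to $1$ at distance at least $1$ from their endpoints. Their derivatives are bounded independently of $R$. Set $\Sigma:=\{{\rm dist}(x_1,R\Z)\le3\}$.

Let $u\in{\rm Ran}\,P$ and $w:=e^\phi u$. Since $V$ is bounded in $L^2_\unif$, we have the local elliptic estimate
\begin{equation}\label{eq:elliptic}
\|u\|_{H^2(S_L\cap B(r,1/2))}\le C\|u\|_{L^2(S_L\cap B(r,1))}\qquad\text{for all }r\in S_L .
\end{equation}
Therefore $(p_\pm+V)(\chi_\pm w)=-e^\phi(2\chi_\pm'\partial_1u+\chi_\pm''u)$ has norm at most $C_K\|\1_\Sigma w\|$. We apply \eqref{eq:thomas} to $\chi_\pm w$, and use $1\le\chi_+^2+\chi_-^2+\1_\Sigma$. Denoting by $P'$ the orthogonal projector on $e^\phi{\rm Ran}\,P$, we get
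\begin{equation}\label{eq:Pprime}
P'\le2\sum_\pm P'\chi_\pm\Pi\chi_\pm P'+C_KP'\1_\Sigma P' .
\end{equation}
By \eqref{eq:elliptic} again, $|w(r)|^2\le C_K\|w\|^2$ on ${\rm Ran}\,P'$, that is, $\rho_{P'}\le C_K$.

We now translate $\phi$, $\chi_\pm$ and $\Sigma$ by an independent uniform element of $\R/2R\Z$. All the operators above become stationary on $\Xi\times(\R/2R\Z)$. The projectors $P$ and $P'$ are the initial and final projectors in the polar decomposition of the bounded stationary operator $e^\phi P$, so they have the same trace per unit area. Taking the trace in \eqref{eq:Pprime}, we find
\[
\tau(P)=\tau(P')\le4\tau(\Pi)+\frac{C_K}R .
\]
We let $R\to\infty$, then $K\to\infty$, and conclude by \eqref{eq:Pi}.
\end{proof}

\section{Reduced Hartree--Fock models with smeared or point nuclei}\label{sec:rHF}

Throughout this section, $\exc=0$.

\subsection{Arbitrary nuclear configurations}

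We first consider a single measure $m$, with no invariance property. The rHF equation with Fermi level $\mu$ reads
\begin{equation}\label{eq:SCF}
\1(H<\mu)\le\gamma\le\1(H\le\mu),\qquad H=-\tfrac12\Delta+V_{\rho_\gamma-m}+v_0g_0,\qquad\|\rho_\gamma\|_\unif<\infty .
\end{equation}

\begin{theorem}\label{th:local}
Let $\|m\|_\unif\le M$ and $\mu\in\R$. Then \eqref{eq:SCF} has a solution, and all its solutions have the same density $\rho[m,\mu]$. This density is continuous on $\overline{S_L}$ and bounded by $C_Me^\mu$. If $m_n\to m$ vaguely with $\|m_n\|_\unif\le M$, and $\mu_n\to\mu$, then $\rho[m_n,\mu_n]\to\rho[m,\mu]$ locally uniformly.

In addition, if $\|m'\|_\unif\le M$ and $\mu,\mu'\le M$, then $\rho:=\rho[m,\mu]$ and $\rho':=\rho[m',\mu']$ satisfy, for all $R\ge2$,
\begin{equation}\label{eq:locality}
\int_{\Lambda_1}|\nabla V_{\rho-\rho'}|^2\le\frac{C_M}{\log R}+C_M\int_{\Lambda_R}|V_{m-m'}+\mu-\mu'| .
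\end{equation}
\end{theorem}

\begin{proof}
The proof has two steps.

\step{Step 1: Existence.}
For $\rho\ge0$ with $\|\rho\|_\unif<\infty$, let $\Psi(\rho)$ be the set of the densities of the Aufbau states for $U+V_\rho-\mu$. It is nonempty and convex. Since $V_\rho\ge0$, Lemma~\ref{lem:aufbau}(i) shows that
\[
\Psi(\rho)\subset\mathcal C:=\{0\le f\le C_Me^\mu\}.
\]
In particular, the density of any solution lies in $\mathcal C$. The set $\mathcal C$ is convex, compact and metrizable for the weak-$*$ topology of $L^\infty$. By \eqref{eq:Vcont} and Lemma~\ref{lem:aufbau}(iv), the graph of $\Psi$ in $\mathcal C\times\mathcal C$ is closed. These are the hypotheses of the Kakutani--Fan--Glicksberg theorem \cite{Gli52}, which provides $\rho\in\Psi(\rho)$.

\step{Step 2: Locality, uniqueness and continuity.}
Let $\rho$ and $\rho'$ be the densities of any two solutions, with data $(m,\mu)$ and $(m',\mu')$. They are bounded, and so is $\Phi:=V_{\rho-\rho'}$. Testing the Poisson equation against $\chi^2\Phi$ gives
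\[
4\pi\int\chi^2\Phi\,(\rho-\rho')=\int\epsilon|\nabla(\chi\Phi)|^2-\int\epsilon\,\Phi^2|\nabla\chi|^2 .
\]
Together with Lemma~\ref{lem:aufbau}(iii), this yields
\[
\int|\nabla(\chi\Phi)|^2\le C_M\int|\nabla\chi|^2+C_M\int\chi^2|V_{m-m'}+\mu-\mu'| .
\]
We take $\chi(x):=\min\{1,(1-\log|x|/\log R)_+\}$, for which $\int_{S_L}|\nabla\chi|^2=2\pi L/\log R$, and obtain \eqref{eq:locality}.

If the data coincide, letting $R\to\infty$ gives $\nabla\Phi=0$ on $\Lambda_1$. The same holds on every translate of $\Lambda_1$, so $\rho=\rho'$. Continuity with respect to $(m,\mu)$ now follows from \eqref{eq:Vcont} and Lemma~\ref{lem:aufbau}(iv). Indeed, every subsequence of $\rho[m_n,\mu_n]$ has a further subsequence which converges weakly-$*$, and then locally uniformly, to the density of a solution with data $(m,\mu)$.
\end{proof}

\subsection{Quasi-periodic materials}

We can now state our main result on the rHF model.

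\begin{theorem}\label{th:rHF}
Let $(m_\omega)$ be a quasi-periodic material, possibly with point nuclei, and let $\lambda>0$. The problem
\[
\min\{\cE(\gamma),\ \gamma\in\cK(\Omega),\ \tau(\gamma)=\lambda\}
\]
has a unique minimizer $\gamma_*$. It remains the unique minimizer when $\Omega$ is replaced by any extension. There is $\eF\in\R$ such that, with
\[
\rho_{*,\omega}:=\rho[m_\omega,\eF]\qquad\text{and}\qquad H_{*,\omega}:=-\tfrac12\Delta+V_{\rho_{*,\omega}-m_\omega}+v_0g_0,
\]
the density of $\gamma_*$ is the bounded function $\rho_*$, and
\[
\gamma_{*,\omega}=\1(H_{*,\omega}<\eF)=\1(H_{*,\omega}\le\eF)\qquad\text{for almost all }\omega .
\]
If $\omega\mapsto m_\omega$ is vaguely continuous, as it is for every bilayer \eqref{eq:bilayer}, then $\rho_{*,\omega}(x,z)=\varrho_*(\alpha_x\omega,z)$ for all $\omega$, with $\varrho_*\in C^0(\Omega\times\overline{I_L})$.
\end{theorem}

\begin{proof}
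We fix the Fermi level first, and adjust it afterwards.

\step{Step 1: The grand-canonical problem.}
For $\mu\in\R$, set $\rho^\mu_\omega:=\rho[m_\omega,\mu]$. By the continuity and uniqueness statements of Theorem~\ref{th:local}, this function is measurable and stationary. It is also bounded, so $W:=U+V_{\rho^\mu}-\mu$ satisfies \eqref{eq:coulombic}. By Theorem~\ref{th:dos}, $\gamma^\mu:=\1(H_W<0)=\1(H_W\le0)$ is almost surely the only Aufbau state for $W$. Its density is therefore $\rho^\mu$. For $\gamma\in\cK(\Xi)$, \eqref{eq:CS} and Lemma~\ref{lem:bathtub} give
\begin{align*}
\cE(\gamma)-\mu\tau(\gamma)&\ge\av{\tfrac12t_\gamma+W\rho_\gamma}-\tfrac12\cD(\rho^\mu,\rho^\mu)\\
&\ge\av{\tfrac12t_{\gamma^\mu}+W\rho^\mu}-\tfrac12\cD(\rho^\mu,\rho^\mu)=\cE(\gamma^\mu)-\mu\tau(\gamma^\mu),
\end{align*}
and the second inequality is strict unless $\gamma=\gamma^\mu$.

\step{Step 2: Choice of the Fermi level.}
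By Theorem~\ref{th:local} and dominated convergence, $\mu\mapsto\tau(\gamma^\mu)=\av{\rho^\mu}$ is continuous and tends to $0$ at $-\infty$. By Step 1 and \eqref{eq:coercive},
\[
\mu\big(2\lambda-\tau(\gamma^\mu)\big)\le\cE(\gamma^{\rm free}_{2\lambda})+C,
\]
so $\tau(\gamma^\mu)>\lambda$ for large $\mu$. We choose $\eF$ with $\tau(\gamma^{\eF})=\lambda$, and set $\gamma_*:=\gamma^{\eF}$. The last assertion follows from Theorem~\ref{th:local}, with $\varrho_*(\omega,z):=\rho[m_\omega,\eF](0,z)$.
\end{proof}

\begin{remark}
Theorem~\ref{th:local} also justifies two usual approximations at fixed Fermi level. The densities of commensurate bilayers converge locally uniformly to the quasi-periodic one when the twist angles and shifts converge. The same holds for the finite flakes $m_\omega\1_{\Lambda_R}$ as $R\to\infty$.
\end{remark}

\section{Kohn--Sham LDA models for quasi-periodic materials}\label{sec:LDA}

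\subsection{Generalized ground states}

We return to a general $\exc$ satisfying \eqref{eq:xc}, and set
\[
E_\Xi(\lambda):=\inf\{\cE(\gamma),\ \gamma\in\cK(\Xi),\ \tau(\gamma)=\lambda\},\qquad\overline E(\lambda):=\inf_\Xi E_\Xi(\lambda),
\]
where $\Xi$ runs over all extensions of $\Omega$. A {\bf generalized ground state} with Fermi level $\mu$ is a minimizer of $\cE(\gamma)-\mu\tau(\gamma)$ over all $\Xi$ and all $\gamma\in\cK(\Xi)$. This amounts to minimizing over invariant probability measures, as in Aubry--Mather theory \cite{Mat91}.

\begin{theorem}\label{th:LDA}
Let $(m_\omega)$ be a quasi-periodic material, possibly with point nuclei.
\begin{enumerate}
\item[(i)] Generalized ground states exist for every $\mu\in\R$. For every $\lambda>0$, the infimum $\overline E(\lambda)$ is attained, and its minimizers are generalized ground states.
\item[(ii)] Assume that $\exc\in C^1(\R_+)$, and that $\vxc:=(\exc)'$ satisfies $|\vxc(s)|\le C(1+s^{\beta-1})$. Then every generalized ground state $\gamma$ with Fermi level $\mu$ has a uniformly bounded density $\rho$, and almost surely
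\[
\gamma=\1(H<\mu)=\1(H\le\mu),\qquad H:=-\tfrac12\Delta+U+V_\rho+\vxc(\rho).
\]
\item[(iii)] If $\LL_1\cap\LL_2=\{0\}$, then $E_\Omega(\lambda)=\overline E(\lambda)$ for all $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the three assertions in turn.

\step{Step 1: Existence.}
Let $\gamma_n\in\cK(\Xi_n)$ be a minimizing sequence for one of the two problems. By \eqref{eq:coercive}, $\av{t_{\gamma_n}}$ is bounded. Let $\mathcal M$ be the vaguely compact set of the measures with $\|m\|_\unif\le\sup_\omega\|m_\omega\|_\unif$. The law $\PP_n$ of $(\omega,m_\omega,\gamma_n)$ is a translation invariant probability measure on the compact metrizable space $\Xi:=\Omega\times\mathcal M\times\cX$. A subsequence converges weakly to an invariant measure $\PP$, with the same marginal on $\Omega\times\mathcal M$. Thus $(\Xi,\PP)$ is an extension on which $m=m_\omega$ almost surely, and the last coordinate $\gamma$ is stationary.

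Fix a real $\chi\in C^\infty_c(\R^2)$, positive on $[0,1]^2$, with $\int\chi^2=1$. The function $\cT(\gamma):=\Tr(-\Delta\,\chi\gamma\chi)\in[0,\infty]$ is lower semicontinuous (lsc) on $\cX$, as a sum of nonnegative continuous functions. For stationary states, \eqref{eq:IMS} gives
\begin{equation}\label{eq:ET}
\E\,\cT=\av{t_\gamma}+\|\nabla\chi\|_2^2\,\tau(\gamma).
\end{equation}
Hence $\E\,\cT\le\liminf\E_n\cT<\infty$, and $\gamma\in\cK(\Xi)$.

On a sublevel set of $\cT$, the map $\gamma\mapsto\chi\gamma\chi$ is continuous in trace norm by Rellich's theorem, and $\rho_\gamma$ is bounded in $L^3(Q)$ by Sobolev's inequality. So $\gamma\mapsto\rho_\gamma\in L^2(Q)$ is continuous there. Let $B$ be either $\int_Q\rho_\gamma$ or $\int_Q(U\rho_\gamma+\exc(\rho_\gamma))$. By \eqref{eq:Vcont}, $B$ is continuous in $(m,\gamma)$ on the sublevel sets of $\cT$. By the Lieb--Thirring inequality, $|B|\le s\cT+C_s$ for all $s>0$. Therefore the functions $s\cT\pm B$, set to $+\infty$ where $\cT=\infty$, are lsc and bounded from below. This gives $\E(s\cT\pm B)\le\liminf\E_n(s\cT\pm B)$. Letting $s\to0$, we get $\E_nB\to\E B$.

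Finally, $\int_{Q\times S_L}\cG\,\rho_\gamma\otimes\rho_\gamma$ is lsc on $\cX$, since it is the trace of $\gamma\otimes\gamma$ against a nonnegative multiplication operator. With \eqref{eq:ET}, we conclude that $\tau(\gamma)=\lim\tau(\gamma_n)$ and $\cE(\gamma)\le\liminf\cE(\gamma_n)$.

The energy and the trace are affine under weighted disjoint unions of extensions, so $\overline E$ is convex. If $\mu$ is a subgradient of $\overline E$ at $\lambda>0$, the minimizers for $\overline E(\lambda)$ are generalized ground states with Fermi level $\mu$.

\step{Step 2: Uniform bounds and Kohn--Sham equations.}
Let $\theta_0(x):=e^{-\sqrt{1+|x|^2}}$. For a measurable set $A\subset\Xi$, define
\[
\theta_\xi(x):=\int_{\R^2}\1_A(\alpha_y\xi)\,\theta_0(x-y)\,dy .
\]
This function is smooth, bounded and stationary, and $|\Delta\theta|\le C\theta$. For integrable stationary $f$, we have $\av{\theta f}=\E[\1_A\int_{S_L}\theta_0f]$. For small $s>0$, the state $(1-s\theta)\gamma(1-s\theta)$ is admissible, and its Hartree energy does not exceed that of $\gamma$. We differentiate the other terms at $s=0$, using \eqref{eq:IMS}. Minimality gives
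\[
\av{\theta\left(\tfrac12t_\gamma+(U+\vxc(\rho)-\mu)\rho\right)}\le\tfrac14\av{\rho\Delta\theta}\le C\av{\theta\rho}.
\]
Since $A$ is arbitrary, we have almost surely
\[
\frac12\int\theta_0t_\gamma\le\int\theta_0\left(|U|+C+C\rho^{\beta-1}\right)\rho\le\frac14\int\theta_0t_\gamma+C .
\]
The last inequality uses Young's inequality, \eqref{eq:Vbounds}, and the bound $\int\theta_0\rho^{5/3}\le C\int\theta_0t_\gamma$, which follows from \eqref{eq:LT}. By stationarity, $\|t_\gamma\|_\unif$ and $\|\rho\|_{L^{5/3}_\unif}$ are essentially bounded on $\Xi$. Hence $W:=U+V_\rho+\vxc(\rho)-\mu$ is bounded in $L^2_\unif$.

We now differentiate the energy along the segment from $\gamma$ to $P:=\1(H_W<0)$, and get $\av{\frac12t_\gamma+W\rho}\le\av{\frac12t_P+W\rho_P}$. By Lemma~\ref{lem:bathtub}, $\gamma$ is an Aufbau state for $W$. Then $\rho$ is bounded by Lemma~\ref{lem:aufbau}, so $W$ satisfies \eqref{eq:coulombic}. Theorem~\ref{th:dos} completes the proof of (ii).

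\step{Step 3: Equality of the infima.}
For any $\eta>0$, the function $\exc$ is within $\eta(1+s^{5/3})$ of a compactly supported $C^1$ function vanishing at $0$. By \eqref{eq:coercive}, this replacement changes both infima by $O(\eta)$. So we may assume that (ii) applies. Let $\gamma\in\cK(\Xi)$ be a minimizer for $\overline E(\lambda)$.

The group $\LL_1^*+\LL_2^*$ is dense in $\R^2$, since its annihilator is $\LL_1\cap\LL_2$. Given a large $R$, it therefore contains the dual basis $k_1,k_2$ of a lattice whose unit cell $\Gamma$ is close to a square of side $R$. Let $\psi_1,\psi_2$ be characters of $\Omega$ with $\psi_j\circ\alpha_y=e^{-ik_j\cdot y}\psi_j$, and set $\Omega_0:=\{\psi_1=\psi_2=1\}$. Each $\xi$ can be written uniquely as $\alpha_y\xi_0$, with $y\in\Gamma$ and $\omega_0:=\omega(\xi_0)\in\Omega_0$. By invariance, $y$ is uniform and independent of $\xi_0$. The law of $\omega_0$ is the Haar measure of the two-dimensional group $\Omega_0$, which has no atoms.

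Let $0\le\chi\le1$ be a smooth cut-off supported in $\Gamma$, equal to $1$ at distance at least $1$ from $\partial\Gamma$, with derivatives bounded independently of $R$. Set $\sigma:=\chi\gamma_{\xi_0}\chi$ and
\[
F(\omega_0,\sigma):=\frac1{|\Gamma|}\left(\int\Big(\tfrac12t_\sigma+U_{\omega_0}\rho_\sigma+\tfrac12\rho_\sigma V_{\rho_\sigma}+\exc(\rho_\sigma)\Big),\ \int\rho_\sigma\right)\in\R^2 .
\]
By the uniform bounds of Step 2, \eqref{eq:green} and \eqref{eq:IMS}, this random vector is bounded and has mean $(\overline E(\lambda),\lambda)+O(1/R)$.

We next remove the dependence of $\sigma$ on the variables other than $\omega_0$, in the spirit of \cite{DWW51}. The pair $(\omega_0,\sigma)$ has the law of $(\omega_0,S(\omega_0,u))$ for some measurable $S$, where $u$ is uniform on $[0,1]$ and independent of $\omega_0$. Split $\Omega_0$ into $n$ sets $A_i$ of equal measure, draw independent uniform variables $u_i$, and set $\widetilde\sigma(\omega_0):=S(\omega_0,u_i)$ on $A_i$. The vector $\int_{\Omega_0}F(\omega_0,\widetilde\sigma(\omega_0))\,d\omega_0$ has the same mean as $F$, and variance $O(1/n)$. For large $n$ and a suitable choice of the $u_i$, it thus equals $(\overline E(\lambda),\lambda)+O(1/R)$. Define
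\[
\widetilde\gamma_\omega:=\sum_{y:\ \alpha_y\omega\in\Omega_0}T_y^*\,\widetilde\sigma(\alpha_y\omega)\,T_y .
\]
The terms live on the disjoint cells $y+\Gamma$, so $\widetilde\gamma\in\cK(\Omega)$. Its density is bounded independently of $R$, and the interaction between distinct cells is $O(1/R)$ per unit area. Hence
\[
\cE(\widetilde\gamma)=\overline E(\lambda)+O(1/R),\qquad\tau(\widetilde\gamma)=\lambda+O(1/R).
\]
A convex combination with $0$ or with $\gamma^{\rm free}_{2\lambda}$ restores the constraint at a cost $O(1/R)$. Letting $R\to\infty$ proves (iii).
\end{proof}

\subsection{A material with no quasi-periodic ground state}

Our example is symmetric under the reflection $z\mapsto-z$. We take
\[
\epsilon\equiv1,\qquad v_0=0,\qquad\exc(s)=-c\,s^{4/3}\quad\text{with an arbitrary }c>0 .
\]
Let $\LL_1:=a\Z^2$ with $a\ge2L$. Let $\LL_2$ be any lattice with $\LL_1^*\cap\LL_2^*=\{0\}$ and $\LL_1\cap\LL_2=\{0\}$, for instance a generic rotation of $\LL_1$. Let $m_2$ be any bounded $\LL_2$-periodic function which is even in $z$. Finally, let $\nu$ be a radial probability measure on the unit ball of $\R^3$, let $\nu_Z$ be its image under $r\mapsto r/Z$, and set
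\[
m_1:=Z\sum_{\ell\in\LL_1}\sum_\pm\nu_Z\big(\cdot-(\ell,\pm h)\big),\qquad0<h<L/4 .
\]
A smooth $\nu$ gives a material in the class considered in \cite{CGP26}, and $\nu=\delta_0$ gives point nuclei.

\begin{theorem}\label{th:counter}
Let $m_\omega$ be given by \eqref{eq:bilayer} with these data. If $h$ is small enough, and then $Z$ is large enough, there is $\lambda>0$ such that the problem $E_\Omega(\lambda)$ has no minimizer.
\end{theorem}

\begin{proof}
We call {\bf sites} the points $X=(x,\pm h)$ with $x\in\omega_1+\LL_1$, and set $B_X:=B(X,h/2)$. The cells are the squares of side $a$ centered on $\omega_1+\LL_1$. We show that exactly one of the two sites of each cell is occupied, and that the occupied sites alternate as on a checkerboard. The shifts by $\omega_j$ in $m_j$ are left implicit. Constants may depend on $h$ but not on $Z$, and $o(1)$ refers to $Z\to\infty$, uniformly in the sites and in $\xi$.

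\step{Step 1: A single site.}
Let $w:=\nu*|\cdot|^{-1}$. By Newton's theorem, $w\le|\cdot|^{-1}$, with equality outside the unit ball. By the maximum principle, $0\le|r-r'|^{-1}-\cG(r,r')\le{\rm dist}(r',\partial S_L)^{-1}$. So, if $X$ is the site closest to $r$,
\begin{equation}\label{eq:well}
V_{m_1}(r)=Z^2w(Z(r-X))+O(Z).
\end{equation}
The operator $-\frac12\Delta-w$ on $\R^3$ has a simple isolated lowest eigenvalue $-e_0<0$, with normalized eigenfunction $\varphi>0$. After a dilation by $Z$, the Dirichlet operator $-\frac12\Delta-V_{m_1}$ on $B_X$ becomes $Z^2\mathfrak h_Z$, where $\mathfrak h_Z=-\frac12\Delta-w+O(1/Z)$ acts on the ball of radius $Zh/2$. By the min-max principle, the lowest eigenvalue $-e_Z$ of $\mathfrak h_Z$ tends to $-e_0$, the corresponding eigenfunction $\varphi_Z$ tends to $\varphi$ in $H^1$, and the gap stays bounded from below.

For a density matrix $\sigma$ on $B_X$ with finite Dirichlet kinetic energy, we set
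\[
\cF(\sigma):=\int\Big(\tfrac12t_\sigma-V_{m_1}\rho_\sigma+\tfrac12\rho_\sigma V_{\rho_\sigma}-c\rho_\sigma^{4/3}\Big),\qquad\mu_Z:=\inf_{\sigma\ne0}\frac{\cF(\sigma)}{\Tr\sigma}.
\]
By symmetry, $\mu_Z$ does not depend on the site. Let $q:=\Tr\sigma>0$. Write the dilated state as $q\widehat\sigma$, and set $n:=\rho_{\widehat\sigma}$ and $Y:=\Tr((\mathfrak h_Z+e_Z)\widehat\sigma)\ge0$. Then
\begin{equation}\label{eq:scaled}
\frac{\cF(\sigma)}{qZ}+Ze_Z=ZY+\frac q2\iint n(r)n(r')\Big(\frac1{|r-r'|}+O(1/Z)\Big)-c\,q^{1/3}\int n^{4/3}.
\end{equation}
The middle term is nonnegative, since $\cG\ge0$. The kinetic energy of $\widehat\sigma$ is at most $C(1+Y)$. So the Cauchy--Schwarz and Lieb--Thirring inequalities give $q^{1/3}\int n^{4/3}\le C(1+Y)^{1/2}$.

If \eqref{eq:scaled} is bounded from above as $Z\to\infty$, we therefore have $Y=O(1/Z)$. By the gap, $\widehat\sigma\to|\varphi\rangle\langle\varphi|$ in trace norm. Thus $n\to\varphi^2$ in $L^p$ for $1\le p<3$, and $q\le1+o(1)$ because $\sigma\le1$. The right-hand side of \eqref{eq:scaled} is then $ZY+f(q)+o(1)$, where
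\[
f(q):=\frac q2\iint\frac{\varphi(r)^2\varphi(r')^2}{|r-r'|}-c\,q^{1/3}\int\varphi^{8/3}.
\]
The strictly convex function $f$ has a unique minimizer $q_*$ on $[0,1]$, which is positive and independent of $h$. Using the trial state $q_*|\varphi_Z\rangle\langle\varphi_Z|$, we obtain
\[
\mu_Z=-e_ZZ^2+(f(q_*)+o(1))Z .
\]
Set $\cF_0(\sigma):=\cF(\sigma)-\mu_Z\Tr\sigma\ge0$. We have also shown that $\cF_0(\sigma)\le o(Z)\,q$ implies $q=q_*+o(1)$. Treating the case $q\le Z^{-1/2}$ separately, we get
\begin{equation}\label{eq:dichotomy}
\cF_0(\sigma)\le C\quad\Longrightarrow\quad\Tr\sigma=o(1)\quad\text{or}\quad\Tr\sigma=q_*+o(1).
\end{equation}
Moreover, there is a state $\sigma_*$ with $\cF_0(\sigma_*)=o(1)$ and $\Tr\sigma_*=q_*+o(1)$.

\step{Step 2: Choice of the parameters, and concentration of the density.}
The constant
\[
M:=\|V_{m_2}\|_\infty+4\sum_{j\in\Z^2\setminus\{0\}}\ \sup_{|x-x'|\ge a|j|/2}\cG(r,r')
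\]
is independent of $h$ and $Z$. We fix $h$ so small that $q_*\cG\ge2M+2$ on $B_X\times B_{X'}$, where $X'$ is the mirror image of $X$. We set $\mu:=\mu_Z+M+1$. In Steps 2 to 4, $\gamma\in\cK(\Xi)$ is any generalized ground state with Fermi level $\mu$, and $\rho$ is its density.

By Theorem~\ref{th:LDA}, $N:=\|\rho\|_\infty$ is finite, and $\gamma$ is an Aufbau state for $W:=U+V_\rho-\frac43c\rho^{1/3}-\mu$. Let $d$ be the distance to the set of sites. By \eqref{eq:well},
\[
W\ge-\mu-Z/d-C(Z+N^{1/3}),\qquad\text{with}\quad-\mu=(e_0+o(1))Z^2>0 .
\]
We dilate by the factor $Z+N^{1/6}$ and apply Lemma~\ref{lem:aufbau}(i). This gives $N\le C(Z+N^{1/6})^3$, hence $N\le CZ^3$. Consequently $W\ge e_0Z^2/2$ where $d\ge C/Z$, and $\Delta\rho\ge2e_0Z^2\rho$ in this region by Lemma~\ref{lem:aufbau}(ii). The maximum principle for bounded subsolutions yields
\begin{equation}\label{eq:decay}
\rho(r)\le CZ^3\sum_Xe^{-\sqrt{2e_0}\,Z|r-X|}.
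\end{equation}
In particular, $q_X:=\int_{B_X}\rho\le C$, and $\rho$ is exponentially small in $Z$ where $d\ge h/4$.

\step{Step 3: Each cell has exactly one occupied site.}
Fix a site $X$, and smooth functions $\chi,\eta$ with values in $[0,1]$. We take $\chi$ supported in $B_X$ and equal to $1$ on $B(X,h/4)$. We take $\eta$ equal to $0$ on $B_X$ and to $1$ outside $B(X,h)$. For $\sigma=0$, or $\sigma=\sigma_*$ placed at $X$, let $\Theta_X$ be the total change of grand-canonical energy when $\gamma$ is replaced by the density matrix $\eta\gamma\eta+\sigma$.

We claim that $\Theta_X\ge0$ almost surely. For $k\ge1$, consider the extension
\[
\Xi_k:=\{(\xi,y)\in\Xi\times(\R^2/k\LL_1):\ y=\omega_1(\xi)\ {\rm mod}\ \LL_1\},\qquad\alpha_x(\xi,y):=(\alpha_x\xi,y-x),
\]
where $y$ is uniform among its $k^2$ possible values. Perform the replacement at all the upper sites over $y+k\LL_1$ for which $\Theta_X<0$. The new state is stationary on $\Xi_k$. By \eqref{eq:green}, $\cE-\mu\tau$ changes by
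\[
(ka)^{-2}\big(\E\min(\Theta_{X_0},0)+\varepsilon_k\big),\qquad\varepsilon_k\to0\ \text{ as }k\to\infty,
\]
where $X_0$ is the upper site of the cell containing the origin. Minimality proves the claim for the upper sites, and the lower ones are treated in the same way.

By \eqref{eq:IMS}, \eqref{eq:decay} and the inequality $(\chi^2+\eta^2)t_\gamma\le t_\gamma$, we have
\begin{equation}\label{eq:compare}
0\le\Theta_X\le\cH(\sigma)-\cH(\chi\gamma\chi)+o(1),\qquad\cH(\sigma):=\cF_0(\sigma)+\int(\Phi-M-1)\rho_\sigma,
\end{equation}
where $\Phi:=V_{\eta^2\rho}-V_{m_2}$. Since $|\Phi|\le C$ on $B_X$, the choice $\sigma=0$ gives $\cF_0(\chi\gamma\chi)\le C$. By \eqref{eq:dichotomy}, each site is either empty, meaning $q_X=o(1)$, or occupied, meaning $q_X=q_*+o(1)$. In particular $q_X\le2$ for all sites, so that
\[
\Big|\Phi(r)-\int_{B_{X'}}\cG(r,r')\rho(r')\,dr'\Big|\le M+o(1)\qquad\text{for }r\in B_X .
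\]
If $X$ and $X'$ were both empty, we would have $\cH(\chi\gamma\chi)\ge-o(1)$ and $\cH(\sigma_*)\le-q_*+o(1)$. If they were both occupied, we would have $\Phi\ge M+2-o(1)$ on $B_X$, hence $\cH(\chi\gamma\chi)\ge q_*-o(1)$, whereas $\cH(0)=0$. Both cases contradict \eqref{eq:compare}.

\step{Step 4: The occupied sites form a checkerboard.}
We use an argument of Peierls type. Let $\Gamma_j$ be the cell with center $x_j=x_0+aj$, where $j\in\Z^2$ and $0\in\Gamma_0$. Let $s_j=\pm1$ be such that the site $(x_j,s_jh)$ is occupied. On the extension $\Xi_2$, define
\[
k_*:=(\pi/a,\pi/a),\qquad u_j:=s_je^{ik_*\cdot(x_j-y)}\in\{\pm1\},\qquad p:=\PP(u_0\ne u_{(1,0)})+\PP(u_0\ne u_{(0,1)}).
\]
The process $(u_j)$ is $\Z^2$-stationary, so $\PP(u_0\ne u_j)\le|j|_1\,p$. We prove that $p=0$.

Consider the function equal to $0$ on the cells where $u_j=1$, and to $\pi/2$ on the others. Let $\theta(x)$ be its convolution with a mollifier of radius $a/4$. With $\mathcal R$ the reflection $z\mapsto-z$, set
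\[
\gamma':=\cos\theta\,\gamma\cos\theta+\sin\theta\,\mathcal R\gamma\mathcal R\sin\theta\ \in\cK(\Xi_2).
\]
The trace per unit area is unchanged, and so is the external energy, because $U$ is even in $z$. By \eqref{eq:IMS}, the kinetic energy increases by $\frac12\av{|\nabla\theta|^2\rho}$. The exchange energy changes by at most $C\langle\1(0<\theta<\pi/2)\rho^{4/3}\rangle$. The function $\theta$ is constant near the sites, and is constant on $\Gamma_0$ outside an event of probability at most $Cp$. By \eqref{eq:decay}, both changes are therefore $o(1)\,p$.

The even and odd parts $\rho_{\rm e},\rho_{\rm o}$ of $\rho$ decouple in $\cD$, and $\rho_{\gamma'}=\rho_{\rm e}+b\rho_{\rm o}$ with $b:=\cos2\theta$. So the Hartree energy changes by $\frac1{2a^2}\sum_j\E A_j$, where
\[
A_j:=\int_{\Gamma_0\times I_L}\int_{\Gamma_j\times I_L}\cG(r,r')\big(b(x)b(x')-1\big)\rho_{\rm o}(r)\rho_{\rm o}(r')\,dr'\,dr .
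\]
The variable $A_j$ vanishes outside an event of probability at most $C(1+|j|)p$. Near the sites of $\Gamma_j$, we have $b=u_j$, and $\rho_{\rm o}$ concentrates on the charges $\pm s_jq_*/2$ at $(x_j,\pm h)$. Thus \eqref{eq:green}, the corresponding gradient bound for harmonic functions, and \eqref{eq:decay} give $A_0=o(1)$ and
\[
A_j=\tfrac12q_*^2(u_0u_j-1)s_0s_j\,J(a|j|)+o(1)\,e^{-\kappa a|j|}\qquad\text{for }j\ne0 .
\]
Here $J(|x|):=\cG((x,h),(0,h))-\cG((x,h),(0,-h))$. The expansion of $\cG$ in Bessel functions, $\cG(r,r')=2\sum_nK_0(\pi n|x-x'|/L)h_n(z)h_n(z')$ \cite[Section 3.3]{CGP26}, shows that
\[
J(t)=\frac8L\sum_{n\ge1}\sin^2\Big(\frac{2\pi nh}L\Big)K_0\Big(\frac{2\pi nt}L\Big)>0 .
\]
Now $|\sin ns|\le n|\sin s|$, the function $e^sK_0(s)$ is decreasing, and $a\ge2L$. Hence
\[
\sum_{|j|>1}|j|_1J(a|j|)\le J(a)\sum_{|j|>1}\sum_{n\ge1}|j|_1\,n^2e^{-4\pi(n|j|-1)}\le J(a),
\]
the double sum being smaller than $0.05$. If $|j|=1$ and $u_0\ne u_j$, then $s_0s_j=1$. So the four nearest neighbors contribute $-2q_*^2J(a)p$ to the leading part of $\sum_j\E A_j$, and all the other cells contribute at most $q_*^2J(a)p$. Altogether,
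\[
0\le\cE(\gamma')-\cE(\gamma)\le-\Big(\frac{q_*^2J(a)}{2a^2}-o(1)\Big)p .
\]
For large $Z$, this forces $p=0$.

\step{Step 5: Conclusion.}
By Theorem~\ref{th:LDA}(i), there is a generalized ground state with Fermi level $\mu$. Its trace per unit area $\lambda$ is positive by Step 3. Suppose that $E_\Omega(\lambda)$ has a minimizer. By Theorem~\ref{th:LDA}(iii), it is also a generalized ground state with Fermi level $\mu$, so Step 4 applies with $\Xi=\Omega$. Then $F(\omega):=s_je^{ik_*\cdot x_j}$ does not depend on $j$, and satisfies
\[
|F|=1,\qquad F\circ\alpha_x=e^{-ik_*\cdot x}F .
\]
Expanding $F$ in Fourier series, we find that $k_*=G_1+G_2$ with $G_i\in\LL_i^*$. Since $2k_*\in\LL_1^*$, we get $2G_2\in\LL_1^*\cap\LL_2^*=\{0\}$. Hence $k_*\in\LL_1^*$, which is false.
\end{proof}

\begin{remark}
It is observed in \cite{CGP26} that the kinetic energy gives no compactness for the densities on $\Omega\times I_L$. Theorem~\ref{th:counter} shows that this loss of compactness really occurs. The wave vector $k_*$ of the ground state can be approximated by elements of $\LL_1^*+\LL_2^*$, but is not one of them. By Theorem~\ref{th:rHF}, nothing of this kind happens without the exchange term.
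\end{remark}

\end{document}
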